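# A short proof of the cross theorem with pluripolar singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Jarnicki–Pflug extension theorem for separately holomorphic functions with pluripolar singularities on an $N$-fold cross. The proof quotes no theorem on the propagation of singularities; in particular, it does not assume the theorems of Chirka–Sadullaev and Chirka. Its core is one local lemma, proved with auxiliary polynomials obtained by counting dimensions. All $N$ are treated at once.

## 1. Introduction

### The theorem

For a subset $C$ of an open set $V\subset\mathbb C^p$, let $h_{C,V}$ be the supremum of the plurisubharmonic (psh) functions $u\le1$ on $V$ with $u\le0$ on $C$. Put $\omega_{C,V}=\lim_k h^*_{C\cap V_k,V_k}$, where the open sets $V_k\Subset V$ increase to $V$ and $^*$ denotes upper semicontinuous regularization. A nonempty set $C$ is *locally pluriregular* if $h^*_{C\cap V,V}=0$ on $C\cap V$ for every open $V$.

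Let $N\ge2$. For $j=1,\dots,N$, let $D_j\subset\mathbb C^{n_j}$ be a pseudoconvex domain and let $A_j\subset D_j$ be locally pluriregular. Put $n=\sum n_j$, $A=\prod_iA_i$ and $A^j=\prod_{i\ne j}A_i$. When $j$ is fixed, we reorder coordinates and write points of $\mathbb C^n$ as $(z',z_j)$. The *cross* $X$ and its *hull* $\widehat X$ are given by
$$
X_j=A^j\times D_j,\qquad X=\bigcup_jX_j,\qquad 
\widehat X=\Big\{z\in\prod_jD_j:\ \sum_j\omega_{A_j,D_j}(z_j)<1\Big\}.
$$
The sets $\{a'\}\times D_j$ with $a'\in A^j$ are the *$j$-fibres*. Two distinct fibres can meet only at a point of $A$.

Let $M\subset X$ be relatively closed. We write $\mathcal O_s(X\setminus M)$ for the set of functions on $X\setminus M$ that are holomorphic on $\ell\setminus M$ for every fibre $\ell$.

Assume that there are pluripolar sets $\Sigma_j\subset A^j$ such that
$$M_{a'}=\{z_j\in D_j:(a',z_j)\in M\}$$
is pluripolar for every $a'\in A^j\setminus\Sigma_j$. We call the corresponding fibres *good*, and put
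$$X'_j=(A^j\setminus\Sigma_j)\times D_j,\qquad X'=\bigcup_jX'_j.$$
Finally, let $Z$ be the union, over all fibres $\ell$, of those components of $\ell\setminus M$ that meet $A$. For a good fibre, $\ell\setminus M$ is connected and meets $A$. Hence $Z\supset(X'\cup A)\setminus M$.

**Theorem.** *There is a relatively closed pluripolar set $\widehat M\subset\widehat X$ with the following properties.*

1. *$\widehat M\cap Z=\varnothing$. In particular, $\widehat M\cap X'\subset M$.*
2. *For every $f\in\mathcal O_s(X\setminus M)$ there is exactly one $\widehat f\in\mathcal O(\widehat X\setminus\widehat M)$ with $\widehat f=f$ on $X'\setminus M$. Moreover, $\widehat f=f$ on $Z$.*
3. *$\widehat X\setminus\widehat M$ is a pseudoconvex domain, and every holomorphic function on it has the form $\widehat f$.*
4. *$\widehat M$ is singular with respect to the family $\{\widehat f\}$. In fact, a single $\widehat f$ extends holomorphically to no neighbourhood of any point of $\widehat M$.*

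Thus $\widehat X\setminus\widehat M$ is the envelope of holomorphy of $X\setminus M$ with respect to separately holomorphic functions. The Main Theorem of [JP1] concerns a closed subset $M$ of a neighbourhood of $X$. It follows by applying the theorem to $M\cap X$.

### Previous work

The case $M=\varnothing$ is the classical cross theorem, developed by Siciak, Zahariuta, Nguyen Thanh Van–Zeriahi and Alehyane–Zeriahi. The theorem with singularities is due to Jarnicki and Pflug [JP1]; the formulation with $M$ closed only in $X$ appears in [JP2].

Besides the classical cross theorem, the proof in [JP1] quotes two substantial results:

- the Chirka–Sadullaev theorem on functions with polar singularities on parallel lines [CS];
- Chirka's theorem on the envelope of holomorphy of the complement of a closed pluripolar set [C].

It then passes through a chain of special cases, a cross theorem for generalized crosses, and an induction on $N$. Extensions and singular sets are glued at each stage.

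More general versions are given in [JP3] and in the monograph [JP4, Chapters 9–10]. The further generalizations in [NP] and [Z] take the Jarnicki–Pflug theorem as an input. I know of no earlier proof that is independent of [CS] and [C].

### What is new

The contribution is the proof. The small additions to the statement (the set $Z$ and the surjectivity in assertion 3) are by-products. There are two simplifications.

- **One elementary local argument.** Lemma 2 is a variant of the Chirka–Sadullaev theorem. We prove it by constructing polynomials that serve as approximate denominators for *all* holomorphic functions on a Stein Riemann domain. Single-valuedness and pluripolarity of the singular set then follow in a few lines each.
- **No gluing and no induction.** Lemma 2 implies that the components of the space of germs with pluripolar singularities are Stein. The whole cross, including $M$ and the bad fibres, lifts to this space. The theorem is then the classical cross theorem applied to the lift.

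Several ideas are borrowed. That rapid rational approximation forces single-valuedness is due to Gonchar [G], and its connection with pluripolarity to Sadullaev [S]. The dimension count is the auxiliary polynomial method of Thue and Siegel. The passage from a Levi-type lemma to a Stein space of germs is familiar from meromorphic extension; see, for example, [I]. Laurent splitting on circles that avoid a polar set, and Step 1 of Section 6, also occur in [JP1].

## 2. Standard facts

The following results are used without proof. We write $\mathbb D$ for the unit disc and put $m=n-1$.

**(F1) Pluripolar sets** [K, R]. Countable unions of pluripolar sets are pluripolar. A locally pluripolar set in $\mathbb C^p$ lies in $\{v=-\infty\}$ for some psh $v\not\equiv-\infty$ on $\mathbb C^p$. A relatively closed pluripolar set is nowhere dense and does not disconnect a domain.

If $P\subset\mathbb C^p\times\mathbb C^q$ is pluripolar, then its slices $P_z$ are pluripolar for all $z$ outside a pluripolar set. (Choose $v$ as above and $w_0$ with $v(\cdot,w_0)\not\equiv-\infty$, and discard the $z$ with $v(z,w_0)=-\infty$.)

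Products of locally pluriregular sets are locally pluriregular. A locally pluriregular set is nonpluripolar near each of its points. For bounded $V$ and pluripolar $P$, one has $h^*_{C\setminus P,V}=h^*_{C,V}$.

A polar set in $\mathbb C$ misses almost every circle centred at $0$. If $K\subset\mathbb C$ is compact, polar and nonempty, there are nonconstant monic polynomials $q$ with zeros in $K$ and with $\max_K|q|^{1/\deg q}$ arbitrarily small.

**(F2) Upper limits** (Bedford–Taylor and Hartogs; see [BT, K]). Here we admit the constant $-\infty$ as psh. Let $(u_k)$ be a sequence of psh functions, locally uniformly bounded above, and let $u=(\limsup u_k)^*$. Then $u$ is psh and equals $\limsup u_k$ outside a pluripolar set. Also $\limsup_k\max_Ku_k\le\max_Ku$ for every compact $K$.

**(F3) The Levi problem** (Oka, Docquier–Grauert; see [DG] and [JP0, Chapter 2]). A *Hartogs figure* is a set
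$$H=(\delta\mathbb D^m\times\mathbb D)\cup(\mathbb D^m\times\{r<|w|<1\}),\qquad 0<\delta,r<1.$$
A connected Riemann domain over $\mathbb C^n$ is Stein if it has the following property: for every such $H$ and every injective holomorphic $\varphi:\mathbb D^n\to\mathbb C^n$, each continuous section over $\varphi(H)$ extends to a continuous section over $\varphi(\mathbb D^n)$.

**(F4) Stein manifolds** [H]. A connected Stein manifold embeds as a closed submanifold of some $\mathbb C^l$. Finitely many holomorphic functions on it without common zeros generate the unit ideal. A pseudoconvex domain in $\mathbb C^n$ is the domain of existence of a holomorphic function.

**(F5) The classical cross theorem** ([AZ]; [JP4, Chapter 5]). For a cross $X$ as in Section 1, $\widehat X$ is a pseudoconvex domain containing $X$, and every $f\in\mathcal O_s(X)$ extends holomorphically to $\widehat X$.

## 3. Two spaces of germs

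Fix an index set $I$; later $I=\mathcal O_s(X\setminus M)$. A *system* on an open set $V\subset\mathbb C^n$ is a family $(F_i)_{i\in I}$ of functions holomorphic on $V\setminus S$, where $S$ is a relatively closed pluripolar set independent of $i$. We identify two systems if they agree outside such a set.

Each system has a smallest $S$, its *singular set*. It consists of the points having no neighbourhood to which all the $F_i$ extend. By (F1), systems form a sheaf that satisfies the identity principle.

Let $\pi:\mathcal P\to\mathbb C^n$ be the space of germs of systems, with the sheaf topology. It is Hausdorff by the identity principle, so its components are Riemann domains. Let $\mathcal H\subset\mathcal P$ be the open subset of germs with empty singular set. Both constructions are invariant under biholomorphic changes of coordinates.

A *section* over a set $T\subset\mathbb C^n$ is a continuous map $s:T\to\mathcal P$ with $\pi\circ s=\mathrm{id}$. We use three general properties of spaces of germs.

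- Sections over an open set are the same as systems on it.
- A section over a compact set extends to a neighbourhood.
- **Uniqueness.** Two sections over $T$ agree on a relatively open and closed subset. So they coincide if they agree on a dense subset, or if $T$ is connected and they agree at one point.

Holomorphic functions extend from Hartogs figures. Hence (F3) gives:
$$
\text{if }Y\subset\mathbb C^n\text{ is pseudoconvex, every component of }\mathcal H\cap\pi^{-1}(Y)\text{ is Stein.}\tag{1}
$$

## 4. The local lemma

We use families $h=(h_\nu)$ of holomorphic functions indexed by triples $\nu=(L,d,k)$ of positive integers. Below, $k$ is a degree, $L$ is a precision, and $d$ absorbs a lack of uniformity. Put
$$
[h](x)=\limsup_{L\to\infty}\ \limsup_{d\to\infty}\ \limsup_{k\to\infty}\ |h_\nu(x)|^{1/k}.
$$
Clearly $[h+h']\le\max([h],[h'])$, and $[gh]\le[h]$ for a fixed function $g$.

**Lemma 1.** *Let the $h_\nu$ be holomorphic on a connected Riemann domain, with $|h_\nu|^{1/k}$ locally bounded uniformly in $\nu$. If $[h]=0$ on a nonpluripolar set, then for every compact $K$*
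$$\limsup_L\,\limsup_d\,\limsup_k\,\max_K|h_\nu|^{1/k}=0.$$
*In particular, $[h]\equiv0$.*

*Proof.* Put
$$u_{L,d}=\big(\limsup_k\tfrac1k\log|h_\nu|\big)^*,\qquad u_L=(\limsup_du_{L,d})^*,\qquad u=(\limsup_Lu_L)^*.$$
By (F2), $u$ is psh and equals $\log[h]$ outside a countable union of pluripolar sets. So $u=-\infty$ on a nonpluripolar set, and hence $u\equiv-\infty$. Now apply the last assertion of (F2) three times. ∎

**Lemma 2.** *Let $W\subset\mathbb C^m$ be a polydisc, let $0<r<\rho$, and put $\Delta=\{|w|<\rho\}$. Let $s$ be a section of $\mathcal H$ over $W\times\{r<|w|<\rho\}$. Suppose that for each $a$ in a nonpluripolar set $E\subset W$ there is a compact polar set $K_a\subset\{|w|\le r\}$ such that $s(a,\cdot)$ extends to a section $s_a$ of $\mathcal H$ over $\{a\}\times(\Delta\setminus K_a)$. Then $s$ extends to a section of $\mathcal P$ over $W\times\Delta$.*

*Proof.* After an affine change of coordinates, $W\times\Delta=\mathbb D^n$. Shrinking $E$, we may assume that $E\subset t^2\mathbb D^m$ for some $t\in(0,1)$. We may also assume that $0\in K_a$. Fix $r'\in(r,1)$.

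Let $\Omega$ be the component of $\mathcal H\cap\pi^{-1}(\mathbb D^n)$ containing the image of $s$. It is Stein by (1). It contains the image of each $s_a$, because $\mathbb D\setminus K_a$ is connected. It suffices to prove that
$$\pi|_\Omega\text{ is injective and }\mathbb D^n\setminus\pi(\Omega)\text{ is pluripolar},$$
for then $(\pi|_\Omega)^{-1}$ defines the required system on $\mathbb D^n$.

**Step 1: contours.** Put $\varepsilon_L=t^{L^{m+1}}$, and let $(\Omega_d)$ be a compact exhaustion of $\Omega$. Let $E_{L,d}$ be the set of $a\in E$ for which there exist

- a Blaschke product $b_a$ with $1\le\deg b_a\le d$, and
- a cycle $\Gamma_a$ in $\{|w|<r'\}\setminus K_a$, of length at most $d$, winding once around each point of $K_a$,

such that
$$|b_a|\le\varepsilon_L^{\deg b_a}\ \text{ on }\Gamma_a,\qquad s_a(\{a\}\times\Gamma_a)\subset\Omega_d.$$
For each $L,d$ and $a\in E_{L,d}$, fix such a pair $b_a,\Gamma_a$.

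For fixed $L$, the sets $E_{L,d}$ increase to $E$. Indeed, if $q$ is monic with zeros in $K_a$, the Blaschke product $b$ with the same zeros satisfies $|b|\le|q|/(1-r)^{\deg q}$ on $\mathbb D$. By (F1) we can therefore make $\{|b|<\varepsilon_L^{\deg b}\}$ a neighbourhood of $K_a$, and choose the cycle inside it.

**Step 2: auxiliary polynomials.** Fix $\nu=(L,d,k)$. There is a set $F_\nu\subset E_{L,d}$ of at most $(Lk)^m$ points such that
$$
\sup_{E_{L,d}}|p|\le2(Lk)^m\max_{F_\nu}|p|\qquad\text{for all polynomials }p\text{ on }\mathbb C^m\text{ of degree}<Lk.\tag{2}
$$
To see this, take a basis $p_1,\dots,p_\mu$ of the restrictions of these polynomials to $E_{L,d}$; here $\mu\le(Lk)^m$. Choose $a_1,\dots,a_\mu\in E_{L,d}$ for which $|\det(p_i(a_j))|$ is at least half its supremum, and apply Cramer's rule. (If $E_{L,d}$ is empty, take $F_\nu$ empty.)

For $a\in F_\nu$, put $e_a=\lfloor k/(L^m\deg b_a)\rfloor$. We seek a polynomial $Q_\nu(z,w)\not\equiv0$, of degree at most $k$ in each of the $m+1$ variables, such that
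$$Q_\nu(a,\cdot)/b_a^{e_a}\ \text{ is holomorphic on }\mathbb D\text{ for every }a\in F_\nu.$$
This imposes at most $(Lk)^m\cdot k/L^m=k^{m+1}$ homogeneous linear conditions on $(k+1)^{m+1}$ coefficients. So $Q_\nu$ exists. Normalize it by $\max_{\overline{\mathbb D}^n}|Q_\nu|=1$.

For $a\in F_\nu$, the maximum principle gives $|Q_\nu(a,\cdot)|\le|b_a|^{e_a}$ on $\mathbb D$. Since $e_a\deg b_a\ge k/L^m-d$, we obtain
$$
|Q_\nu(a,\cdot)|\le\varepsilon_L^{-d}\,t^{Lk}\quad\text{on }\Gamma_a,\qquad a\in F_\nu.\tag{3}
$$

On $\mathbb C^n$ we have $|Q_\nu(x)|^{1/k}\le\prod_i\max(1,|x_i|)$. By Lemma 1 and the normalization,
$$
\{x\in\mathbb C^n:[Q](x)=0\}\ \text{ is pluripolar.}\tag{4}
$$

**Step 3: the $Q_\nu$ are approximate denominators.** Let $g\in\mathcal O(\Omega)$ be arbitrary. Define $P_\nu\in\mathcal O(\mathbb D^n)$ by
$$
P_\nu(z,w)=\frac1{2\pi i}\int_{|\zeta|=c}\frac{Q_\nu(z,\zeta)\,g(s(z,\zeta))}{\zeta-w}\,d\zeta,\qquad\max(r,|w|)<c<1,
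$$
and put
$$R_\nu=(Q_\nu\circ\pi)\,g-P_\nu\circ\pi\in\mathcal O(\Omega).$$
Since $|Q_\nu|\le1$, both families are locally bounded uniformly in $\nu$. We claim that
$$
[R]\equiv0\quad\text{on }\Omega.\tag{5}
$$

Fix $w$ with $r'<|w|<1$, and put $h_\nu(z)=R_\nu(s(z,w))$. By Cauchy's formula for an annulus,
$$
h_\nu(z)=\frac1{2\pi i}\int_{|\zeta|=r'}\frac{Q_\nu(z,\zeta)\,g(s(z,\zeta))}{w-\zeta}\,d\zeta.
$$
Fix also $L$ and $d$. The constants in the following estimates do not depend on $k$.

For $z=a\in F_\nu$, we may replace $s$ by $s_a$ and the circle by $\Gamma_a$. The length of $\Gamma_a$ is at most $d$, and $g$ is bounded on $\Omega_d$. So (3) gives
$$\max_{F_\nu}|h_\nu|=O(t^{Lk}).$$

The $h_\nu$ are uniformly bounded on $t\overline{\mathbb D}^m$. Hence on $t^2\mathbb D^m$ each $h_\nu$ differs by $O(t^{Lk})$ from its Taylor polynomial of degree $<Lk$. Applying (2) to that polynomial gives
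$$\sup_{E_{L,d}}|h_\nu|=O(k^mt^{Lk}).$$

For fixed $L$, every $a\in E$ lies in $E_{L,d}$ for all large $d$. Therefore
$$\limsup_d\limsup_k|h_\nu(a)|^{1/k}\le t^L,\qquad a\in E.$$
Thus $[R]=0$ on the nonpluripolar set $s(E\times\{r'<|w|<1\})$, and Lemma 1 proves (5).

**Step 4: conclusion.** Let $x\in\mathbb D^n$.

Suppose that $x$ has two distinct preimages $y,y'\in\Omega$. Choose $g\in\mathcal O(\Omega)$ with $g(y)-g(y')=1$. Then $Q_\nu(x)=R_\nu(y)-R_\nu(y')$, so $[Q](x)=0$ by (5).

Suppose that $x$ has no preimage. By (F4) there are $g_1,\dots,g_n\in\mathcal O(\Omega)$ with $\sum_i(\pi_i-x_i)g_i=1$. Let $P_{i,\nu}$ and $R_{i,\nu}$ be associated with $g_i$ as in Step 3, and put
$$
G_\nu(\xi)=Q_\nu(\xi)-\sum_i(\xi_i-x_i)P_{i,\nu}(\xi),\qquad\xi\in\mathbb D^n.
$$
Then $G_\nu\circ\pi=\sum_i(\pi_i-x_i)R_{i,\nu}$. By (5), $[G]=0$ on the open set $\pi(\Omega)$, and by Lemma 1 on all of $\mathbb D^n$. Since $G_\nu(x)=Q_\nu(x)$, we again get $[Q](x)=0$.

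By (4), every point of $\mathbb D^n$ outside a pluripolar set has exactly one preimage. The set of points with at least two preimages is open and pluripolar, hence empty. ∎

## 5. The cross theorem for sections

The next lemma is a form of Chirka's theorem [C].

**Lemma 3.** *Every component of $\mathcal P$ is Stein.*

*Proof.* By (F3) and biholomorphic invariance, it suffices to extend a section $s$ from a Hartogs figure $H$ to $\mathbb D^n$. Let $S\subset H$ be its singular set.

Let $B$ be the set of $z\in\mathbb D^m$ such that $S$ meets every circle $\{z\}\times\{|w|=c\}$ with $r<c<1$. It is relatively closed, because circles are compact. It is pluripolar by (F1), because the slice $S_z$ is nonpolar for $z\in B$.

Let $U\subset\mathbb D^m$ be the largest open set such that $s$ extends from $U\times\{r<|w|<1\}$ to $U\times\mathbb D$. It exists by uniqueness, and it contains $\delta\mathbb D^m$.

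Let $z\in\mathbb D^m\setminus B$ lie in the closure of $U$. Choose a polydisc $W\ni z$ in $\mathbb D^m$ and radii $r<r_1<r_2<1$ such that $W\times\{r_1<|w|<r_2\}$ misses $S$. The singular set of the extension to $U\times\mathbb D$ has polar slices over all points of the nonempty open set $W\cap U$, apart from a pluripolar set. So Lemma 2 applies and gives a section over $W\times\{|w|<r_2\}$. By uniqueness it agrees with $s$ where $r<|w|<r_2$. Hence $z\in U$.

Thus $U\setminus B$ is nonempty, open and closed in the connected set $\mathbb D^m\setminus B$. We obtain a system on $(\mathbb D^m\setminus B)\times\mathbb D$. Since $B\times\mathbb D$ is relatively closed and pluripolar, this is a system on $\mathbb D^n$. By uniqueness it extends $s$. ∎

**Lemma 4.** *Let $Y\subset\mathbb C^n$ be any cross formed from pseudoconvex domains and locally pluriregular sets. Let $s:Y\to\mathcal P$ be a map whose restriction to each fibre is a section. Then $s$ extends to a section over $\widehat Y$.*

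*Proof.* Any two fibres are joined by a finite chain of intersecting fibres, so $s(Y)$ lies in one component $\mathcal R$ of $\mathcal P$. By Lemma 3 and (F4), we may regard $\mathcal R$ as a closed submanifold of $\mathbb C^l$.

Since $\pi$ is locally biholomorphic, $s$ is separately holomorphic. By (F5) it extends to a holomorphic map $\widehat s:\widehat Y\to\mathbb C^l$. The analytic set $\widehat s^{-1}(\mathcal R)$ contains the nonpluripolar set $Y$, so it equals $\widehat Y$. Likewise, $\pi\circ\widehat s=\mathrm{id}$ holds on $Y$ and hence on $\widehat Y$. ∎

## 6. Proof of the theorem

Take $I=\mathcal O_s(X\setminus M)$. The statements on slices and products in (F1) show that
$$
X'_j\setminus M\ \text{ is nonpluripolar in every neighbourhood of every point of }X_j.\tag{6}
$$
In particular, $X'_j\setminus M$ is dense in $X_j$. We lift first $Z$, then the good fibres, and then all of $X$ to $\mathcal P$.

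**Step 1: lifting $Z$.** Let $x\in Z$. For some $j$ we have $x=(a',b)$, where $a'\in A^j$ and $b$ lies in the same component of $D_j\setminus M_{a'}$ as some point $a_j\in A_j$.

Choose a pseudoconvex domain $V_j\Subset D_j\setminus M_{a'}$ containing $a_j$ and $b$. A thin tube around a smooth Jordan curve through these points will do, since the squared distance to such a curve is strictly psh near it. For $i\ne j$, choose polydiscs $V_i\subset D_i$ about $a_i$ so small that $V=\prod_i V_i$ misses $M$.

The set $X\cap V$ is the cross of the pairs $(A_i\cap V_i,V_i)$. By (F5), all $f\in I$ extend holomorphically to one neighbourhood of $x$. So there is a germ $\sigma(x)\in\mathcal H$ whose $f$-th member equals $f$ on $X$ near $x$, for every $f$. By (6) this germ is unique. The same extensions therefore represent $\sigma$ at nearby points of $Z$, and $\sigma:Z\to\mathcal H$ is a section.

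Call a section $s$ of $\mathcal P$ over an open set $V\subset\mathbb C^n$ a *$j$-extension* if
$$s=\sigma\quad\text{on }(V\cap X'_j)\setminus M.$$
By density and uniqueness, a $j$-extension agrees with $\sigma$ on $V\cap X_j\cap Z$. For the same reason, any two $j$-extensions agree at all points of $X_j$ where both are defined. So the $j$-extensions together define a section $\sigma_j$ over a relatively open set $T_j\subset X_j$.

**Step 2: $X'_j\subset T_j$.** Let $(a',b)\in X'_j$. By (F1), some complex line through $b$ meets $M_{a'}$ in a polar set. Choose affine coordinates $z_j=(u,w)\in\mathbb C^{n_j-1}\times\mathbb C$ in which $b=0$ and this line is $u=0$. (If $n_j=1$, omit $u$.)

There are arbitrarily small circles $\{(a',0)\}\times\{|w|=c\}$ that miss $M$, and hence lie in $Z$. Extend $\sigma$ from such a circle to a section $s$ of $\mathcal H$ over a neighbourhood of it. After shrinking, this neighbourhood has the form
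$$W\times\{r<|w|<\rho\},\qquad W=V'\times V''\text{ a polydisc about }(a',0).$$
We may assume that it misses $M$, that $s=\sigma$ wherever both are defined, and that $V''\times\Delta\subset D_j$, where $\Delta=\{|w|<\rho\}$.

Let $E$ be the set of $(z',u)\in W$ such that $z'\in A^j\setminus\Sigma_j$ and the compact set
$$K_{(z',u)}=\{w\in\Delta:(z',u,w)\in M\}$$
is polar. For every $z'$ in the nonpluripolar set $(V'\cap A^j)\setminus\Sigma_j$, this holds for all $u\in V''$ outside a pluripolar set. Hence $E$ is nonpluripolar.

Over the points of $E$, the section $\sigma$ supplies the continuations required in Lemma 2. So $s$ extends to a section of $\mathcal P$ over $W\times\Delta$.

If a good $j$-fibre $\ell$ meets $W\times\Delta$, then $(\ell\cap(W\times\Delta))\setminus M$ is connected and contains points where $s=\sigma$. By uniqueness, $s=\sigma$ on all of it. Thus $s$ is a $j$-extension, and $(a',b)\in T_j$.

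**Step 3: $T_j=X_j$.** Let $a=(a',a_j)\in A\cap T_j$, and let $s$ be a $j$-extension on a polydisc $V=V'\times V_j\subset\prod_i D_i$ about $a$. We prove two claims.

*(a) For every $i$, we have $a\in T_i$ and $\sigma_i(a)=\sigma_j(a)$.*

Since $A\setminus M\subset X_j\cap Z$, we have $s=\sigma$ on $(V\cap A)\setminus M$. If a good $i$-fibre $\ell$ meets $V$, then $(\ell\cap V)\setminus M$ is connected. It also meets $A$, because $A_i$ is nonpluripolar near $a_i$. By uniqueness, $s=\sigma$ on it. So $s$ is also an $i$-extension.

*(b) The $j$-fibre through $a$ lies in $T_j$.*

Put $C=(V'\cap A^j)\setminus\Sigma_j$. By (F1), $C$ is locally pluriregular and $\omega_{C,V'}(a')=0$. Consider the two-fold cross
$$Y=(V'\times V_j)\cup(C\times D_j).$$
The section $s$ is defined on its first part. By Step 2, $\sigma_j$ is defined on its second part, and the two agree on the intersection. Lemma 4 extends them to a section over $\widehat Y$. This is a $j$-extension, since $\widehat Y\cap X'_j=C\times D_j$. Finally, $\omega_{V_j,D_j}<1$ by the maximum principle, so $\{a'\}\times D_j\subset\widehat Y$. This proves (b).

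By (a), the set $A\cap T_j$ does not depend on $j$. By Step 2 it is nonempty. By (b) it is stable under changing any one coordinate within $A$. Hence it equals $A$. Every fibre meets $A$, so (b) gives $T_j=X_j$.

**Step 4: conclusion.** By (a), the sections $\sigma_j$ agree on $A$. They therefore define a map $X\to\mathcal P$ that extends $\sigma$ and is a section on every fibre. By Lemma 4 it extends to a section $\widehat\sigma$ over $\widehat X$, that is, to a system $(\widehat f)_{f\in I}$ on $\widehat X$. Let $\widehat M$ be its singular set, which is relatively closed and pluripolar.

On $Z$ we have $\widehat\sigma=\sigma$, with values in $\mathcal H$. So $\widehat M\cap Z=\varnothing$ and $\widehat f=f$ on $Z$. The extension $\widehat f$ is unique, because $\widehat X\setminus\widehat M$ is connected and $X'\setminus M$ is nonpluripolar. This proves assertions 1 and 2.

The set $\widehat\sigma(\widehat X\setminus\widehat M)$ is connected, open and closed in $\mathcal H\cap\pi^{-1}(\widehat X)$. By (1) it is Stein, so $\widehat X\setminus\widehat M$ is pseudoconvex.

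Given $g\in\mathcal O(\widehat X\setminus\widehat M)$, put $f=g$ on $Z$ and $f=0$ on $X\setminus(M\cup Z)$. For each fibre $\ell$, a component of $\ell\setminus M$ that misses $A$ meets no other fibre. So every component either lies in $Z$ or is disjoint from $Z$. Hence $f\in\mathcal O_s(X\setminus M)$, and $\widehat f=g$ by assertion 2. This proves assertion 3.

Finally, choose $g$ whose domain of existence is $\widehat X\setminus\widehat M$. Every point of $\widehat M$ is a boundary point of this domain, so assertion 4 follows. ∎

## References

[AZ] O. Alehyane, A. Zeriahi, *Une nouvelle version du théorème d'extension de Hartogs pour les applications séparément holomorphes entre espaces analytiques*, Ann. Polon. Math. 76 (2001), 245–278.

[BT] E. Bedford, B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982), 1–40.

[C] E. M. Chirka, *The extension of pluripolar singularity sets*, Proc. Steklov Inst. Math. 200 (1993), 369–373.

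[CS] E. M. Chirka, A. Sadullaev, *On continuation of functions with polar singularities*, Math. USSR-Sb. 60 (1988), 377–384.

[DG] F. Docquier, H. Grauert, *Levisches Problem und Rungescher Satz für Teilgebiete Steinscher Mannigfaltigkeiten*, Math. Ann. 140 (1960), 94–123.

[G] A. A. Gonchar, *A local condition for the single-valuedness of analytic functions of several variables*, Math. USSR-Sb. 22 (1974), 305–322.

[H] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[I] S. Ivashkovich, *The Hartogs-type extension theorem for meromorphic maps into compact Kähler manifolds*, Invent. Math. 109 (1992), 47–54.

[JP0] M. Jarnicki, P. Pflug, *Extension of Holomorphic Functions*, de Gruyter, 2000.

[JP1] M. Jarnicki, P. Pflug, *An extension theorem for separately holomorphic functions with pluripolar singularities*, Trans. Amer. Math. Soc. 355 (2003), 1251–1267; arXiv:math/0112082.

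[JP2] M. Jarnicki, P. Pflug, *An extension theorem for separately meromorphic functions with pluripolar singularities*, Kyushu J. Math. 57 (2003), 291–302.

[JP3] M. Jarnicki, P. Pflug, *A general cross theorem with singularities*, Analysis (Munich) 27 (2007), 181–212.

[JP4] M. Jarnicki, P. Pflug, *Separately Analytic Functions*, EMS Tracts in Mathematics 16, 2011.

[K] M. Klimek, *Pluripotential Theory*, Oxford University Press, 1991.

[NP] V.-A. Nguyên, P. Pflug, *Cross theorems with singularities*, arXiv:0901.3030.

[R] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[S] A. Sadullaev, *Rational approximation and pluripolar sets*, Math. USSR-Sb. 47 (1984), 91–113.

[Z] M. Zajęcka, *A Hartogs type extension theorem for generalized $(N,k)$-crosses with pluripolar singularities*, arXiv:1112.0331.
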